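\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\p{\partial}
\def\dif{{\rm d}}
\def\hs{\hat\sigma}
\def\mR{{\mathbb R}}
\def\mE{{\mathbb E}}
\def\mB{{\mathbb B}}
\def\mL{{\mathbb L}}
\def\mX{{\mathbb X}}
\def\cF{{\mathcal F}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\sA{{\mathscr A}}
\def\sE{{\mathscr E}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Div}{div}
\newcommand{\nn}[1]{[\![#1]\!]}
\allowdisplaybreaks

\begin{document}

\title[Sharp continuity conditions for degenerate SPDEs]{Sharp Continuity Conditions for Stochastic Partial Differential Equations with Unbounded and Degenerate Coefficients}
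\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords: }Degenerate stochastic partial differential equation, Osgood condition, DiPerna--Lions theory, Non-uniqueness}

\begin{abstract}
We determine which moduli of continuity of the leading coefficients make a degenerate linear SPDE in divergence form well posed in $L^2$. The coefficients may be random and unbounded. If the diffusion strictly dominates the gradient noise, it suffices that a square root of the diffusion matrix has an Osgood modulus and locally bounded divergence, and the noise coefficient need only be measurable. Under further conditions, which hold for Lipschitz coefficients, the solution is unique among all distribution solutions. Under the parabolic condition alone the threshold moves by a full derivative: the gradients of the coefficients must have an Osgood modulus. In every dimension $d\geq2$, both results fail for every non-Osgood modulus.
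\end{abstract}

\maketitle

\section{Introduction}

We study the linear stochastic partial differential equation (SPDE) on $[0,T]\times\mR^d$
\begin{equation}\label{SPDE}
\dif u=\big[\Div(a\nabla u+bu)+cu+f\big]\dif t+\big[\sigma^{il}\p_iu+h^lu+g^l\big]\dif B^l_t,\qquad u|_{t=0}=u_0.
\end{equation}
Here $B^1,B^2,\dots$ are independent Brownian motions on a complete filtered space $(\Omega,\cF,P;(\cF_t))$, the matrix $a$ is symmetric, and the coefficients and free terms are progressively measurable. Repeated indices $i,j,k\in\{1,\dots,d\}$ and $l\geq1$ are summed. For a field $X=(X^{il})$, $\xi\in\mR^d$ and $G\in l^2$ we write
$$
X\cdot\xi=(X^{il}\xi_i)_l,\qquad \Div X=(\p_iX^{il})_l,\qquad XG=(X^{il}G^l)_i.
$$
We always impose the parabolic condition
\begin{equation}\label{par}
\sA_{a,\sigma}(\xi):=2a\xi\cdot\xi-|\sigma\cdot\xi|^2\geq0,\qquad\xi\in\mR^d.
\end{equation}

If $\sA_{a,\sigma}$ is uniformly positive, the variational method solves \eqref{SPDE} for bounded measurable coefficients \cite{Ro}. Under \eqref{par} alone, the theory of Krylov and Rozovskii (see \cite{Ro}), completed by Gerencs\'er, Gy\"ongy and Krylov \cite{GGK}, asks for two bounded derivatives of $a$ and $\sigma$. Zhang \cite{Zh} asked how far boundedness and smoothness can be relaxed. Building on DiPerna and Lions \cite{DL} and on Le Bris and Lions \cite{LL}, he treated Sobolev drifts of linear growth. The result on which his applications rest, \cite[Theorem 2.6]{Zh}, concerns bounded $\sigma$ and the structure
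\begin{equation}\label{str}
a^{ij}=\hs^{il}\hs^{jl},\qquad|\hs\cdot\xi|^2\geq\alpha|\sigma\cdot\xi|^2
\end{equation}
with $\alpha>1/2$. It gives uniqueness among solutions of finite energy, that is, with $\hs\cdot\nabla u\in L^2$. Its proof needs $\hs$ and $\sigma$ to be locally Lipschitz (see Remark \ref{Rem1}).

This leaves three questions. How regular must $\hs$ and $\sigma$ be? Is the energy condition needed? Can one reach $\alpha=1/2$, where the inequality in \eqref{str} is exactly \eqref{par}? We show that for $\alpha>1/2$ the exact condition on the modulus of continuity of $\hs$ is Osgood's, and that $\sigma$ may be measurable and unbounded. We remove the energy condition for a class of Osgood coefficients containing the Lipschitz ones. The value $\alpha=1/2$ is admissible for non-random coefficients. For random coefficients it is not, and the exact condition becomes Osgood's condition on the \emph{first derivatives}. In particular, $C^2$ cannot be replaced by $C^{1,\gamma}$, $\gamma<1$, in a uniqueness theorem for distribution solutions, even when $a=\frac12I$.

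Let us describe the closest other work. Degenerate Fokker--Planck equations with weakly differentiable coefficients are studied in \cite{LL,Tr,LM}. For uniformly elliptic equations, conditions under which distribution solutions have finite energy are given in \cite{BCC}. Punshon-Smith \cite{PS} renormalizes stochastic continuity equations without an energy condition. For $L^2$ solutions he needs Lipschitz $\sigma$, and his regularity assumption on the It\^o drift involves second derivatives of $\sigma$ once the equation is put in the form \eqref{SPDE}. For first order equations, uniqueness under Osgood conditions is proved in \cite{AB,DF}, and the sharpness of Osgood's condition in \cite{CK,LLT}.

Several known ideas enter the proofs. The renormalization scheme is that of \cite{DL,LL,Zh}. We write commutators in the manner of \cite{CET}, and we average over scales and use square functions, as is done for transport equations in \cite{BJ,MS}. The $L^q$ gradient bound follows Boccardo and Gallou\"et \cite{BG}. The reduction of non-random coefficients to a deterministic equation is the Wiener uniqueness argument of \cite{LR,Ma}. The counterexamples reverse a mixing flow, as in \cite{De}, using the flow of Alberti, Crippa and Mazzucato \cite{ACM}. Shifting a coefficient by the Brownian motion to cancel the effect of the noise appears in \cite[Section 6.2]{FGP}.

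Section 2 contains the results and Section 3 the construction of solutions. Uniqueness is proved in Section 4 for $\alpha>1/2$, and in Section 5 under the parabolic condition. Section 6 gives the counterexamples. Two lemmas on mollifiers are proved in the appendix.

\section{Statements of Main Results}

We write $\|\cdot\|_p$ for the norm of $L^p(\mR^d)$, $\|\cdot\|=\|\cdot\|_2$, and $\mB_R=\{|x|<R\}$. An integral without limits is over $\mR^d$. A \emph{modulus} is a continuous, strictly increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$. It is an \emph{Osgood modulus} if
$$
\int_0^1\frac{\dif r}{\omega(r)}=\infty.
$$
Put
$$
\|F\|_{\omega,R}=\sup_{\mB_R}|F|+\sup_{x\neq y\in\mB_R}\frac{|F(x)-F(y)|}{\omega(|x-y|)},\qquad
\|F\|_{1,\omega,R}=\|F\|_{\omega,R}+\|\nabla F\|_{\omega,R},
$$
and omit $R$ when $R=\infty$. The symbols $\ell$ and $\ell^R$ stand for non-random integrable functions $[0,T]\to[1,\infty)$. A condition containing $\ell^R$ is required for every finite $R$. We use three classes of progressively measurable functions:
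\begin{align*}
\mX&:\quad\operatorname*{ess\,sup}_{t}\mE\|u_t\|^2<\infty;\\
\mL&:\quad\int_0^T\big(\mE\|F_t\|^2_{L^2(\mB_R)}\big)^{1/2}\dif t<\infty\ \text{ for every }R;\\
\cO_\omega&:\quad\|X\|_{\omega,R}^2+\|\Div X\|^2_{L^\infty(\mB_R)}\leq\ell^R.
\end{align*}
The initial value is $\cF_0$-measurable, and we always suppose that
$$
\cN:=\mE\|u_0\|^2+\mE\int_0^T(\|f\|^2+\|g\|^2)\dif t<\infty.
$$
The standing assumption on the coefficients is
\begin{equation}\tag{A}
\left\{
\begin{aligned}
&|a|\leq\ell(1+|x|)^2,\quad|b|\leq\ell(1+|x|),\quad\Div b\leq\ell,\quad c\leq\ell,\quad|h|^2\leq\ell;\\
&b=b_1+b_2,\quad b_1,\nabla b_1,c\in\mL,\quad\|b_2\|_{\omega,R}+\|\Div b_2\|_{L^\infty(\mB_R)}\leq\ell^R.
\end{aligned}\right.
\end{equation}
We say that (S$_\alpha$) holds if \eqref{str} holds with $\hs\in\cO_\omega$. In that case let $S=S_t(x)$ be the operator on $l^2$ which maps $\hs\cdot\xi$ to $\sigma\cdot\xi$ for all $\xi$ and vanishes on the orthogonal complement of these vectors. Its norm is at most $\alpha^{-1/2}$.

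For $u\in L^2$ and a field with $X,\Div X\in L^2_{loc}$, we define the distribution
\begin{equation}\label{dist}
X\cdot\nabla u:=\Div(uX)-u\Div X.
\end{equation}

\begin{definition}
Let $u\in\mX$. Suppose that for each $\phi\in C_0^\infty(\mR^d)$, $(\dif t\times P)$-almost everywhere,
\begin{equation}\label{weak}
\begin{aligned}
\<u_t,\phi\>=\<u_0,\phi\>&+\int_0^t\big[\<cu+f,\phi\>-\<a\nabla u+bu,\nabla\phi\>\big]\dif s\\
&+\int_0^t\<\sigma\cdot\nabla u+hu+g,\phi\>\cdot\dif B_s.
\end{aligned}
\end{equation}
\begin{enumerate}[(i)]
\item We call $u$ a \emph{generalized solution} if $a\nabla u$ and $\sigma\cdot\nabla u$ are understood by \eqref{dist}. This notion is used when $\Div a\in\mL$ and $|\Div\sigma|^2\leq\ell^R$ on $\mB_R$.
\item Under (S$_\alpha$), we call $u$ an \emph{energy solution} if $G:=\hs\cdot\nabla u\in L^2([0,T]\times\Omega\times\mR^d;l^2)$ and \eqref{weak} holds with $a\nabla u:=\hs G$ and $\sigma\cdot\nabla u:=SG$.
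\end{enumerate}
\end{definition}

If $\omega$ is Osgood and both notions make sense, the energy solutions are exactly the generalized solutions of finite energy. This is checked in Section 4.

Our first result concerns $\alpha>1/2$. Its last assertion uses the condition
\begin{equation}\tag{U}
\sigma\in\cO_\omega,\qquad\Div a\in\mL,\qquad r^{-3/4}\omega(r)\text{ is non-decreasing on }(0,1].
\end{equation}
The monotonicity holds for $\omega(r)=r$ and for the log-Lipschitz modulus $r(1+\frac14\log\frac1r)$.

\begin{theorem}\label{Main1}
Let $\omega$ be an Osgood modulus. Assume {\rm(A)} and {\rm(S$_\alpha$)} with $\alpha>1/2$. Then \eqref{SPDE} has a unique energy solution. It has a version that is weakly continuous in $L^2(\mR^d)$, and
\begin{equation}\label{est1}
\mE\sup_{t\leq T}\|u_t\|^2+\mE\int_0^T\|\hs\cdot\nabla u\|^2\dif t\leq C\cN,
\end{equation}
where $C$ depends only on $d,\alpha,T$ and $\int_0^T\ell$. Moreover:
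\begin{enumerate}[{\rm(I)}]
\item if $g=0$, then
$$
\sup_{t\leq T}\mE\|u_t^+\|_1\leq C\mE\|u_0^+\|_1+C\mE\int_0^T\|f^+\|_1\dif t,
$$
and the supremum can be put inside the expectation when $|\Div\sigma|^2\leq\ell$;
\item if {\rm(U)} holds, then $u$ is the only generalized solution.
\end{enumerate}
\end{theorem}

Applied to $u$ and $-u$, (I) gives the maximum principle and the $L^1$ estimate.

Under \eqref{par} alone there is no dissipation to absorb the terms containing $h$ and $g$. As in \cite{Ro,Zh}, we then need one derivative of them:
\begin{equation}\tag{E}
\left\{
\begin{aligned}
&|\Div\sigma|^2+|\sigma^{il}\p_ih^l|\leq\ell,\qquad\|\nabla h\|^2_{L^\infty(\mB_R)}\leq\ell^R;\\
&g\in L^2([0,T]\times\Omega;W^{1,2}(\mR^d;l^2)),\qquad\cN':=\mE\Big(\int_0^T\|\sigma^{il}\p_ig^l\|\dif t\Big)^2<\infty.
\end{aligned}\right.
\end{equation}
The next theorem requires no factorization of $a$.

\begin{theorem}\label{Main2}
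Let $\omega$ be an Osgood modulus. Assume \eqref{par}, {\rm(A)}, {\rm(E)} and
$$
\|a\|_{1,\omega,R}+\|\sigma\|^2_{1,\omega,R}\leq\ell^R,\qquad|\Div a|\leq\ell(1+|x|).
$$
Then \eqref{SPDE} has a unique generalized solution. It has a weakly continuous version, which satisfies {\rm(I)} and
\begin{equation}\label{est2}
\mE\sup_{t\leq T}\|u_t\|^2\leq C(\cN+\cN').
\end{equation}
\end{theorem}

For non-random coefficients the extra derivative is not needed.

\begin{theorem}\label{Main3}
Let $\omega$ be an Osgood modulus. Assume {\rm(A)}, {\rm(S$_{1/2}$)}, {\rm(U)} and {\rm(E)}. Suppose that $\hs,\sigma,b_1,b_2,c,h$ are non-random, and that $\cF_t$ is generated by $\cF_0$ and $(B_s)_{s\leq t}$. Then the conclusions of Theorem \ref{Main2} hold.
\end{theorem}

Osgood's condition cannot be weakened in any of these theorems.

\begin{theorem}\label{Main4}
Let $d\geq2$, and let $\omega$ be a modulus with $\int_0^1\dif r/\omega(r)<\infty$.
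\begin{enumerate}[{\rm(i)}]
\item There is a non-random divergence-free vector field $\hs$ with $\sup_t\|\hs_t\|_\omega<\infty$ such that $a=\hs\otimes\hs$ has a bounded gradient and
$$
\p_tu=\Div(a\nabla u),\qquad u_0=0,
$$
has a bounded non-zero solution, which is both a generalized and an energy solution.
\item There is a predictable field $\sigma$ of orthogonal $d\times d$ matrices, with $\|\sigma_t\|_{1,\omega}$ bounded by a constant, such that
$$
\dif u=\tfrac12\Delta u\,\dif t+\sigma^{il}\p_iu\,\dif B^l_t,\qquad u_0=0,
$$
has a bounded non-zero generalized solution.
\end{enumerate}
\end{theorem}

The equation in (ii) satisfies (S$_{1/2}$) and (U) with the Lipschitz modulus. So Theorem \ref{Main1}(II) is false at $\alpha=1/2$, and Theorem \ref{Main3} is false for random $\sigma$.

\begin{remark}\label{Rem1}
As printed, \cite[Theorem 2.6]{Zh} bounds no derivatives of $\hs$ and $\sigma$ other than their divergences. Its proof applies the DiPerna--Lions commutator lemma to these fields in $L^2$, which requires them to be locally Lipschitz. Theorem \ref{Main4}(i) shows that uniqueness in the energy class fails if no such assumption is made. With that assumption, the well-posedness statement of \cite[Theorem 2.6]{Zh} is contained in the case $\omega(r)=r$ of Theorem \ref{Main1}, and (U) then holds automatically. Theorem \ref{Main2} contains the well-posedness statement of \cite[Theorem 2.4]{Zh}, where $a$ and $\sigma$ do not depend on $x$, for drifts of linear growth.

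Our sharpness statements concern moduli of continuity. Results under Sobolev assumptions for more integrable solutions, such as those of \cite{LL,PS}, are of a different kind and are not contained in ours. We do not know whether the monotonicity in (U) can be dropped.
\end{remark}

\section{Existence of Solutions}

Fix $\chi\in C_0^\infty(\mB_2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $\mB_1$, and put $\chi_R=\chi(\cdot/R)$ for $R\geq1$. For a convex function $\vartheta\in C^2(\mR)$ with $\vartheta(0)=\vartheta'(0)=0$ we write $\tilde\vartheta(r)=r\vartheta'(r)-\vartheta(r)$. Then $\tilde\vartheta\geq0$ and $\tilde\vartheta'(r)=r\vartheta''(r)$.

\begin{proposition}\label{Ex}
Assume {\rm(A)}.
\begin{enumerate}[{\rm(a)}]
\item Under {\rm(S$_\alpha$)} with $\alpha>1/2$, there is an energy solution satisfying \eqref{est1}.
\item Under \eqref{par}, {\rm(E)} and $\Div a\in\mL$, there is a generalized solution satisfying \eqref{est2}.
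\end{enumerate}
In both cases the solution is weakly continuous and satisfies {\rm(I)}.
\end{proposition}

\begin{proof}
Let $\iota_n=1_{\{\ell_t\leq n\}}$, $\zeta_n=\iota_n\chi_n$, and
$$
a_n=\zeta_n^2a+n^{-1}I,\quad\sigma_n=\zeta_n\sigma,\quad b_n=\zeta_nb,\quad c_n=\iota_n\max(c,-n),\quad h_n=\iota_nh.
$$
These coefficients are bounded, $\sA_{a_n,\sigma_n}(\xi)=\zeta_n^2\sA_{a,\sigma}(\xi)+2|\xi|^2/n$, and $\Div b_n\leq C\ell$. By the variational theory \cite{Ro}, the corresponding equation has a solution $u^n$ in $L^2(\Omega;C([0,T];L^2))\cap L^2([0,T]\times\Omega;W^{1,2})$. If $\vartheta''$ is bounded, It\^o's formula (see \cite{Kr}) gives, for $u=u^n$,
\begin{equation}\label{ito}
\begin{aligned}
\dif\int\vartheta(u)={}&\int\Big[-\tfrac12\vartheta''(u)\sA_{a_n,\sigma_n}(\nabla u)-b_n\cdot\nabla\tilde\vartheta(u)+\vartheta'(u)(c_nu+f)\Big]\dif t\\
&+\int\vartheta''(u)\Big[(\sigma_n\cdot\nabla u)\cdot(h_nu+g)+\tfrac12|h_nu+g|^2\Big]\dif t\\
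&+\int\vartheta'(u)(\sigma_n\cdot\nabla u+h_nu+g)\cdot\dif B_t.
\end{aligned}
\end{equation}
The term with $b_n$ is at most $C\ell\int\tilde\vartheta(u)$. Consider the mixed term in the second line. In case (a), put $G^n=\zeta_n\hs\cdot\nabla u^n$. Then $\sA_{a_n,\sigma_n}(\nabla u^n)\geq(2-1/\alpha)|G^n|^2$ and $\sigma_n\cdot\nabla u^n=SG^n$, so Young's inequality absorbs this term. In case (b), integration by parts turns its part with $h_n$ into $-\int\tilde\vartheta(u)\Div(\sigma_nh_n)$, where $|\Div(\sigma_nh_n)|\leq C\ell$. For $\vartheta(r)=r^2$, its part with $g$ equals
$$
-2\int u\Div(\sigma_ng)\leq C\|u\|\big(\sqrt\ell\,\|g\|+\|\sigma^{il}\p_ig^l\|\big).
$$

Take $\vartheta(r)=r^2$. The stochastic integrand is bounded by $C\|u\|(\sqrt\ell\|u\|+\|g\|+\|G^n\|)$ in case (a). In case (b), integration by parts gives the same bound without $\|G^n\|$. In case (a), we first take expectations and use Gronwall's lemma to get
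$$
\sup_t\mE\|u_t^n\|^2+\mE\int_0^T\big(\|G^n\|^2+n^{-1}\|\nabla u^n\|^2\big)\dif t\leq C\cN.
$$
In both cases the Burkholder, Young and Gronwall inequalities then bound $\mE\sup_t\|u^n_t\|^2$ by the right side of \eqref{est1} or \eqref{est2}.

Next let $g=0$. Define $\vartheta_1$ by $\vartheta_1''(r)=r^+e^{-r}$, and let $\vartheta=\delta\vartheta_1(\cdot/\delta)$. Then $0\leq\vartheta'\leq1$ and $r\vartheta'+r^2\vartheta''\leq C\vartheta$ uniformly in $\delta$, and $\vartheta(r)\uparrow r^+$ as $\delta\downarrow0$. The drift in \eqref{ito} is at most $C\ell\int\vartheta(u)+\|f^+\|_1$. If $|\Div\sigma|^2\leq\ell$, the stochastic integrand is bounded by $C\sqrt\ell\int\vartheta(u)$. The same inequalities and the limit $\delta\to0$ prove (I) for $u^n$.

Along a subsequence, $u^n\to u$ weakly in $L^2([0,T]\times\Omega\times\mR^d)$. In case (a) also $G^n\to G$ weakly, and $G=\hs\cdot\nabla u$ by \eqref{dist}. The left sides of our estimates, with essential suprema, are convex and lower semicontinuous on this space, so the estimates pass to the limit.

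Since $u^n$ is bounded in $\mX$, its convergence can be tested against $L^1(0,T;L^2(\Omega\times\mR^d))$. In case (a) we use $a_n\nabla u^n=\zeta_n\hs G^n+n^{-1}\nabla u^n$ and $\sigma_n\cdot\nabla u^n=SG^n$. In case (b) we move all derivatives onto $\phi$. The Lebesgue integrals in \eqref{weak} then converge weakly. The stochastic integrands converge weakly in $L^2([0,T]\times\Omega;l^2)$, and hence so do their integrals. Thus $u$ is a solution.

Finally, the right side of \eqref{weak} is continuous in $t$ for a countable dense set of $\phi$, and $\|u_t\|$ is almost surely essentially bounded. This gives a weakly continuous version, as in \cite[Proposition 5.4]{Zh}. For this version the essential suprema are suprema, by weak lower semicontinuity.
\end{proof}

\section{Uniqueness for $\alpha>1/2$}

In this section and the next, $\omega$ is an Osgood modulus. We use mollifiers adapted to $\omega$. For $n\geq0$ define
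$$
\omega(\eps_n)=2^{-n},\qquad\lambda_n=2^{-n}/\eps_n.
$$
Concavity gives
\begin{equation}\label{conc}
\eps_{n+1}\leq\eps_n/2,\qquad1\leq\lambda_n\leq\lambda_{n+1},\qquad\min(1,r/\eps_n)\leq2^n\omega(r).
\end{equation}
Since $\int_0^1\dif r/\omega\leq\sum_n2^{n+1}\eps_n$, we have
\begin{equation}\label{osg}
\sum_n\lambda_n^{-1}=\infty.
\end{equation}
Let $\eta\in C_0^\infty(\mB_{1/8})$ be an even probability density, $\eta_n=\eps_n^{-d}\eta(\cdot/\eps_n)$, and
$$
\rho_n=\eta_n*\eta_{n+1}*\eta_{n+2}*\cdots.
$$
This is an even probability density, supported in $\mB_{\eps_n/4}$, with $|\nabla^m\rho_n|\leq C_m\eps_n^{-d-m}$. When $n$ is fixed we write
$$
\overline F=\rho_n*F,\qquad\Gamma_n(F,u)=\overline{Fu}-\overline F\,\overline u.
$$
Let $P_n$ and $E_n$ be the convolutions with $\rho_n*\rho_n$ and $\eta_n*\eta_n$, so that $P_n=E_nP_{n+1}$. An \emph{average} is a finite convex combination $J=\sum_n\mu_nP_n$, and we set
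$$
\kappa(J)=\max_n\mu_n\lambda_n.
$$
By \eqref{osg}, for each $n$ there is an average $J_n$ of $P_n,P_{n+1},\dots$ with $\kappa(J_n)\leq1$: take $\mu_m$ proportional to $\lambda_m^{-1}$ on a long enough range. Finally, put
$$
\cR^X_Ju=J(X\cdot\nabla u)-X\cdot\nabla Ju,\qquad\cQ^X_JG=J\Div(XG)-\Div(XJG).
$$
The next two lemmas are proved in the appendix. Functions and kernels may take values in Hilbert spaces.

\begin{lemma}\label{Ker}
There are seminorms $\gamma_n$ on $L^2$, with $\sum_n\gamma_n(u)^2\leq9\|u\|^2$, which have the following property. If $K(x,y)$ vanishes for $|x-y|\geq\eps_n$ and
$$
\int K(x,y)\dif y=0,\qquad|K(x,y)-K(x,y')|\leq\eps_n^{-d}2^n\omega(|y-y'|),
$$
then $\|\int K(\cdot,y)u(y)\dif y\|\leq C\gamma_n(u)$. In particular,
\begin{equation}\label{gam}
\|\nabla\overline u\|\leq C\eps_n^{-1}\gamma_n(u),\qquad\|\Gamma_n(F,u)\|\leq C\|F\|_\omega\lambda_n\eps_n\gamma_n(u).
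\end{equation}
\end{lemma}

\begin{lemma}\label{Com}
Let $\|X\|_*:=\|X\|_\omega+\|\Div X\|_\infty<\infty$ and $1<q\leq2$. Let $u\in L^2$ and $G\in L^q(\mR^d;l^2)$, and let $J$ be an average with $\kappa=\kappa(J)$.
\begin{enumerate}[{\rm(i)}]
\item $\|\cR_J^Xu\|\leq C(1+\kappa)\|X\|_*\|u\|$ and $\|\cQ^X_JG\|_q\leq C_q(1+\kappa)\|X\|_*\|G\|_q$.
\item $\cR^X_{J_n}u\to0$ in $L^2$ and $\cQ^X_{J_n}G\to0$ in $L^q$.
\item If $J$ involves only $P_0,\dots,P_N$ and $m\geq N$, then
$$
\|\cQ^X_J(1-E_m)G\|_1\leq C\kappa2^{N-m}\|X\|_*\|G\|_1.
$$
\item If $2^{-n}\lambda_n\to0$, then $\<\cR^X_{P_n}u,z\>\to0$ for all compactly supported $z$ with $\|z\|_\omega<\infty$.
\end{enumerate}
\end{lemma}

For $b_1$ we use the commutator lemma of \cite{DL}. If $b_1\in W^{1,2}$, $u\in L^2$, and $J$ is the convolution with a probability density $p\in C_0^\infty$ such that $\int|x||\nabla p|\leq C$, then
\begin{equation}\label{DL}
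\|\cQ_J^{b_1}u\|_1\leq C\|\nabla b_1\|\,\|u\|,
\end{equation}
and $\cQ_J^{b_1}u\to0$ in $L^1$ as the support of $p$ shrinks to the origin. This applies to $\rho_n$ and to all averages. All our kernels are supported in $\mB_1$, so these statements localize by cutting off.

From now on $q=8/7$, and $\beta$ is defined by
$$
\beta''(r)=(1+r^2)^{-3/4},\qquad\beta(0)=\beta'(0)=0.
$$
The functions $\beta'$, $\beta''$ and $r\beta''$ are bounded, and
\begin{equation}\label{beta}
|\beta'|^2\leq Cr^2\beta'',\qquad r\beta'+r^2\beta''\leq C\beta\leq Cr^2.
\end{equation}

\begin{lemma}\label{Ent}
Assume {\rm(A)} and {\rm(S$_\alpha$)} with $\alpha>1/2$. Let $v=Jw$, with $w\in\mX$ and $J$ an average, satisfy for almost every $x$
\begin{equation}\label{eqv}
\dif v=\big[\Div(a\nabla v+\hs r_1+bv)+r_0\big]\dif t+[\sigma\cdot\nabla v+r_2]\cdot\dif B_t,\qquad v_0=0.
\end{equation}
Suppose that, on each $[0,T]\times\Omega\times\mB_R$, the drift and $r_0$ are integrable and $r_1,r_2$ are square integrable. Then, with $\delta,C>0$ depending only on $d$ and $\alpha$,
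\begin{align*}
&\mE\int\chi_R^2\beta(v_t)+\delta\,\mE\int_0^t\!\!\int\chi_R^2\beta''(v)|\hs\cdot\nabla v|^2\\
&\quad\leq\mE\int_0^t\!\!\int\chi_R^2\Big[\beta'(v)r_0+C\beta''(v)(|r_1|^2+|r_2|^2)+C\ell\beta(v)\Big]+C\mE\int_0^t\ell\int_{|x|\geq R}v^2.
\end{align*}
\end{lemma}

\begin{proof}
Apply It\^o's formula to $\beta(v_t(x))$, take expectations, and integrate against $\chi_R^2$. With $V=\hs\cdot\nabla v$, the second order terms are
$$
\int\chi_R^2\beta''(v)\Big[\tfrac12|\sigma\cdot\nabla v+r_2|^2-V\cdot(V+r_1)\Big]-2\int\chi_R\beta'(v)(\hs\cdot\nabla\chi_R)\cdot(V+r_1).
$$
We have $\frac12|\sigma\cdot\nabla v|^2\leq|V|^2/(2\alpha)$ and $2\alpha>1$. By Young's inequality and \eqref{beta}, these terms are at most
$$
\int\chi_R^2\beta''(v)\big[-\delta|V|^2+C|r_1|^2+C|r_2|^2\big]+C\int v^2|\hs\cdot\nabla\chi_R|^2.
$$
The term with $b$ equals $\int[\chi_R^2\tilde\beta(v)\Div b-\beta(v)b\cdot\nabla\chi_R^2]$. To conclude, use $\Div b\leq\ell$ and $|\hs\cdot\nabla\chi_R|^2+|b\cdot\nabla\chi_R|\leq C\ell1_{\{|x|\geq R\}}$.
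\end{proof}

\begin{proposition}\label{Uni}
Assume {\rm(A)} and {\rm(S$_\alpha$)} with $\alpha>1/2$. Let $u$ be a solution, in either sense, with $u_0=0$, $f=0$ and $g=0$. Suppose that for every $R$:
\begin{enumerate}[{\rm(a)}]
\item $G=\hs\cdot\nabla u$ is a function, $a\nabla u=\hs G$, and $\mE\int_0^T\sqrt L\,\|G\|_{L^q(\mB_R)}\dif t<\infty$ for every non-negative $L\in L^1(0,T)$;
\item $J_n(\sigma\cdot\nabla u)-\sigma\cdot\nabla J_nu\to0$ in $L^2([0,T]\times\Omega\times\mB_R)$.
\end{enumerate}
Then $u=0$.
\end{proposition}

\begin{proof}
The function $v=J_nu$ satisfies \eqref{eqv} with
$$
r_0=\cQ^{\hs}_{J_n}G+\cQ^b_{J_n}u+J_n(cu),\qquad r_1=\cR^{\hs}_{J_n}u,\qquad r_2=J_n(\sigma\cdot\nabla u+hu)-\sigma\cdot\nabla v.
$$
Use Lemma \ref{Com}(i),(ii), \eqref{DL} and dominated convergence. On each $[0,T]\times\Omega\times\mB_R$ we get $r_0\to cu$ in $L^1$, and $r_1\to0$, $r_2\to hu$ in $L^2$. By \eqref{beta}, $cu\beta'(u)+|hu|^2\beta''(u)\leq C\ell\beta(u)$. So Lemma \ref{Ent} yields, for almost every $t$,
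\begin{equation}\label{fin}
\mE\int\chi_R^2\beta(u_t)\leq C\int_0^t\ell_s\,\mE\Big(\int\beta(u_s)+\int_{|x|\geq R}u_s^2\Big)\dif s,
\end{equation}
with $C$ independent of $R$. Let $R\to\infty$ and apply Gronwall's lemma to the bounded function $\mE\int\beta(u_t)$.
\end{proof}

The next proposition removes the energy condition. Its proof is a Caccioppoli-type absorption argument in the frequency variable, in which sums of $\lambda_n^{-1}$ play the role of distance.

\begin{proposition}\label{Reg}
Assume {\rm(A)}, {\rm(U)} and {\rm(S$_\alpha$)} with $\alpha>1/2$. Then every generalized solution with zero data has property {\rm(a)} of Proposition \ref{Uni}.
\end{proposition}

\begin{proof}
The monotonicity in (U) gives $\eps_{n+1}\geq2^{-4/3}\eps_n$, that is,
\begin{equation}\label{slow}
\lambda_{n+1}\leq2^{1/3}\lambda_n.
\end{equation}

\emph{Step 1: a bound for each average.} Let $\zeta\in C_0^\infty$ and $w=\zeta u$. Testing with $\zeta\phi$ shows that
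$$
\dif w=\big[\Div(a\nabla w+\hs F_1+bw)+F_0\big]\dif t+[\sigma\cdot\nabla w+F_2]\cdot\dif B_t,
$$
where
$$
F_0=u\big(\Div(a\nabla\zeta)-b\cdot\nabla\zeta+c\zeta\big),\qquad F_1=-2u\,\hs\cdot\nabla\zeta,\qquad F_2=u(h\zeta-\sigma\cdot\nabla\zeta).
$$
On $[0,T]\times\Omega\times\mR^d$ we have $F_0\in L^1$ and $F_1,F_2\in L^2$. All functions below are supported in a fixed ball, so we may cut the coefficients off outside a larger one. Let $L\in L^1(0,T)$ be any function that dominates $\ell+\ell^R$ for a sufficiently large $R$. Constants may depend on $u,\zeta,L$ and the coefficients. Put
$$
G=\hs\cdot\nabla w,\qquad\nn{H}=\mE\int_0^T\sqrt L\,\|H\|_q\dif t,\qquad D_n=\nn{P_nG}.
$$
At this stage $G$ is only a distribution.

Let $J$ be an average, $\kappa=\kappa(J)$ and $v=Jw$. Let $H$ be either $JG$ or $\hs\cdot\nabla v$. These two functions differ by $\cR_J^{\hs}w$. Set
$$
\sE=J\Div(a\nabla w)-\Div(\hs H).
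$$
Then $v$ satisfies \eqref{eqv} with
$$
r_0=\sE+\cQ_J^{\hs}F_1+\cQ^b_Jw+JF_0,\qquad r_1=H-\hs\cdot\nabla v+JF_1,\qquad r_2=\cR^\sigma_Jw+JF_2.
$$
Lemma \ref{Ent} with large $R$, Lemma \ref{Com}(i) and \eqref{DL} give
$$
\mE\int_0^T\!\!\int\beta''(v)|\hs\cdot\nabla v|^2\leq C(1+\kappa)^2+C\mE\int_0^T\|\sE\|_1\dif t.
$$
By H\"older's inequality with $\frac78=\frac12+\frac38$,
$$
\|\hs\cdot\nabla v\|_q\leq\Big(\int\beta''(v)|\hs\cdot\nabla v|^2\Big)^{1/2}(C+\|w\|^2)^{3/8}.
$$
Using the Cauchy--Schwarz inequality and Lemma \ref{Com}(i) again, we obtain
\begin{equation}\label{basic}
\nn{JG}^2\leq C(1+\kappa)^2+C\mE\int_0^T\|\sE\|_1\dif t.
\end{equation}

\emph{Step 2: two bounds for $\sE$.} First take $J=P_n$ and $H=\hs\cdot\nabla v$. With $p_n=\rho_n*\rho_n$,
$$
\sE(x)=\int\Big[(a^{ij}(y)-a^{ij}(x))\p_i\p_jp_n(x-y)-(\Div a(y)+\Div a(x))\cdot\nabla p_n(x-y)\Big]w(y)\dif y.
$$
Hence $\|\sE\|_1\leq C(L2^{-n}\eps_n^{-2}+\eps_n^{-1}\|\Div a\|)\|w\|$. Since $\eps_n^{-1}=2^n\lambda_n$ and $\kappa=\lambda_n$, \eqref{basic} gives the rough bound
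\begin{equation}\label{rough}
D_n\leq C2^{n/2}\lambda_n.
\end{equation}

Next take $H=JG$, where $J$ involves only $P_0,\dots,P_N$. We have $\hs P_mG=a\nabla P_mw+\hs\cR^{\hs}_{P_m}w$. By \eqref{slow} and Lemma \ref{Com}(iv),
\begin{equation}\label{prod}
\hs P_mG\to a\nabla w\quad\text{in the sense of distributions},
\end{equation}
almost everywhere on $[0,T]\times\Omega$. Therefore $\cQ^{\hs}_JP_mG\to\sE$ for almost every $x$. Write $P_{m+1}G-P_mG=(1-E_m)P_{m+1}G$ for $m\geq N$. Fatou's lemma and Lemma \ref{Com}(i),(iii) give
$$
\|\sE\|_1\leq C(1+\kappa)\sqrt L\sum_{m\geq N}2^{N-m}\|P_mG\|_q.
$$
Thus
\begin{equation}\label{rec}
\nn{JG}^2\leq C(1+\kappa)^2+C(1+\kappa)\sum_{m\geq N}2^{N-m}D_m.
\end{equation}

\emph{Step 3: absorption.} Suppose that $J$ involves only $P_m$ with $m\geq n+K$. Then the kernel of $(1-J)E_n$ has $L^1$ norm at most $C\eps_{n+K}/\eps_n\leq C2^{-K}$. Fix $K$ so that this is at most $1/8$. The identity $P_n=P_nJ+(1-J)E_nP_{n+1}$ gives
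\begin{equation}\label{low}
D_n\leq\nn{JG}+\tfrac18D_{n+1}.
\end{equation}
For an integer $M$ define
$$
\nu_m=\lambda_m^{-1}2^{-(m-M)^+/2},\qquad s_n=\min\Big(1,\sum_{m\geq n}\nu_m\Big),\qquad\Phi=\sup_ns_nD_n.
$$
For $n\geq M$ we have $s_n\leq C\nu_n$, so $\Phi<\infty$ by \eqref{rough}. By \eqref{slow}, $s_{n+1}\geq2^{-5/6}s_n$.

Given $n$, let $N\geq n+K$ be the least integer with $\sum_{m=n+K}^N\nu_m\geq s_{n+K}/2$. Let $J$ have weights proportional to $\nu_m$ on $[n+K,N]$. Then $\kappa\leq2/s_{n+K}\leq C/s_n$. The minimality of $N$ gives $s_N\geq s_{n+K}/2$, and so
$$
\sum_{m\geq N}2^{N-m}D_m\leq\frac{\Phi}{s_N}\sum_{m\geq N}2^{(N-m)/6}\leq\frac{C\Phi}{s_n}.
$$
Now \eqref{rec} and \eqref{low} yield $s_nD_n\leq C(1+\Phi)^{1/2}+\Phi/4$, with $C$ independent of $n$ and $M$. Hence $\Phi\leq C$. As $M\to\infty$, $s_n\to1$ by \eqref{osg}, so $\sup_nD_n<\infty$.

Since $P_n=E_nP_{n+1}$, the norms $\|P_nG\|_q$ increase with $n$. Monotone convergence and the reflexivity of $L^q$ show that $G\in L^q$ almost everywhere and $\nn G<\infty$. Then \eqref{prod} gives $a\nabla w=\hs G$. As $\zeta$ was arbitrary and $L$ can be enlarged at will, (a) follows.
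\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
Existence, \eqref{est1} and (I) are given by Proposition \ref{Ex}(a).

Suppose that $u\in\mX$ and that $G=\hs\cdot\nabla u$ is square integrable. By Lemma \ref{Com}, $\hs\cdot\nabla J_nu\to G$ in $L^2([0,T]\times\Omega\times\mB_R)$ for every $R$. Hence $\sigma\cdot\nabla J_nu\to SG$ in this space, and $a\nabla J_nu\to\hs G$ in the corresponding $L^1$ space. This shows that the two interpretations of \eqref{weak} agree when both are defined. It also shows that the difference of two energy solutions satisfies (a) and (b) of Proposition \ref{Uni}, so it vanishes.

Under (U), the difference of two generalized solutions satisfies (a) by Proposition \ref{Reg}, and (b) by Lemma \ref{Com} applied to $\sigma$. This proves (II).
\end{proof}

\section{Uniqueness under the Parabolic Condition}

In Theorems \ref{Main2} and \ref{Main3}, everything except uniqueness follows from Proposition \ref{Ex}(b). In both proofs, $u$ is a generalized solution with zero data.

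\begin{proof}[Proof of Theorem \ref{Main2}]
Let $\phi=\chi_R^2$. Fix $n$ and put $v=\overline u$, $\eps=\eps_n$, $\lambda=\lambda_n$. It\^o's formula gives, for almost every $t$,
\begin{equation}\label{ito2}
\mE\int\phi\beta(v_t)=\mE\int_0^t\Big(I+\int\phi\beta'(v)\big(\Div\overline{b_1u}+\overline{cu}\big)\Big)\dif s,
\end{equation}
where
$$
I=-\int\big(\phi\beta''(v)\nabla v+\beta'(v)\nabla\phi\big)\cdot\overline{a\nabla u+b_2u}+\frac12\int\phi\beta''(v)\big|\overline{\sigma\cdot\nabla u+hu}\big|^2.
$$
Only values in $\mB_{2R+1}$ enter here. So we may multiply $u,\sigma,h,b_1,b_2,c$ by $\chi_{2R+1}$, and $a$ by $\chi_{2R+1}^2$. This preserves \eqref{par}. The local bounds become global, with some $L\in L^1(0,T)$, $L\geq1$, in place of $\ell^R$. In Steps 1 and 2, constants may depend on $R$. Let $\gamma=\gamma_n(u)$, and call a term \emph{negligible} if it is bounded by $CL(\lambda\gamma^2+\gamma\|u\|)$.

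\emph{Step 1: expansion.} Put $w^k(x)=\int(y-x)^k\rho_n(x-y)u(y)\dif y$, where $(y-x)^k$ is the $k$th coordinate. Since $\rho_n$ is even, Lemma \ref{Ker} and \eqref{conc} give
\begin{equation}\label{vw}
\eps\|\nabla v\|+\eps^{-1}\|w\|+\|\nabla w\|\leq C\gamma.
\end{equation}
We claim that any field with $\|X\|_{1,\omega}<\infty$ satisfies
\begin{equation}\label{exp}
\big\|\overline{X\cdot\nabla u}-\overline X\cdot\nabla v-\p_k\overline X\cdot\nabla w^k\big\|\leq C\|X\|_{1,\omega}\lambda\eps\gamma,\qquad|\nabla^2\overline X|\leq C\|X\|_{1,\omega}\lambda.
\end{equation}
The second bound follows from $\int\nabla\rho_n=0$. For the first, normalize $\|X\|_{1,\omega}=1$ and let
$$
e(x,y)=X(y)-\overline X(x)-\p_k\overline X(x)(y-x)^k.
$$
The function to be estimated is obtained from $u$ through the kernel $-\Div_y[e(x,y)\rho_n(x-y)]$, which has zero integral in $y$. As $\rho_n$ is even, $|e(x,x)|\leq C\eps\omega(\eps)$. For $|x-y|\leq\eps$ we have $|\nabla_ye|\leq C\omega(\eps)$, and hence $|e|\leq C\eps\omega(\eps)$. Also, $\nabla_ye$ has modulus $\omega$ in $y$. By \eqref{conc}, Lemma \ref{Ker} applies to this kernel divided by $C\omega(\eps)=C\lambda\eps$. This proves \eqref{exp}.

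Apply \eqref{exp} to $a$ and $\sigma$, and \eqref{gam} to $b_2$ and $h$. Use \eqref{vw}, $\lambda\eps\leq1$, $\beta''\leq1$ and $|\beta'(v)|\leq|v|$. After integrating the lower order terms by parts, we find that $I=I_1+I_2$ up to negligible terms, where
\begin{align*}
I_1&=\int\phi\beta''(v)\Big[-\tfrac12\sA_{\overline a,\overline\sigma}(\nabla v)+\nabla v\cdot\big(\overline\sigma\,\p_k\overline\sigma^{\,T}-\p_k\overline a\big)\nabla w^k\Big],\\
I_2&=\int\Big[\beta(v)\big(\Div(\overline a\nabla\phi)-\overline{b_2}\cdot\nabla\phi\big)+\tilde\beta(v)\big(\phi\Div\overline{b_2}-\Div(\phi\,\overline\sigma\,\overline h)\big)+\tfrac12\phi|\overline h|^2v^2\beta''(v)\Big].
\end{align*}

\emph{Step 2: the bound $I_1\leq CL\lambda\gamma^2$.} By \eqref{par} and Jensen's inequality, $2\overline a\geq\overline\sigma\,\overline\sigma^{\,T}$. Define
$$
\theta=\big(2\overline a-\overline\sigma\,\overline\sigma^{\,T}+L\lambda\eps^2\,{\rm Id}\big)^{1/2}.
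$$
Then $|\theta|\leq C\sqrt L$, and $|\nabla^2(\theta^2)|\leq CL\lambda$ by \eqref{exp}. A non-negative matrix function on $\mR^d$ with second derivatives bounded by $\Lambda$ has a $C\sqrt\Lambda$-Lipschitz square root \cite[Theorem 5.2.3]{SV}. So $|\nabla\theta|\leq C\sqrt{L\lambda}$, and consequently $|\theta\,\p_j\p_k\theta+(\p_j\p_k\theta)\theta|\leq CL\lambda$. Read this in an eigenbasis of $\theta$, whose eigenvalues are at least $\eps\sqrt{L\lambda}$. We obtain
\begin{equation}\label{th}
|\nabla\theta|+\eps|\nabla^2\theta|\leq C\sqrt{L\lambda}.
\end{equation}
The matrices
$$
M_k=\overline\sigma\,\p_k\overline\sigma^{\,T}+\theta\,\p_k\theta-\p_k\overline a
$$
are antisymmetric, because $\overline\sigma\,\overline\sigma^{\,T}+\theta^2-2\overline a$ does not depend on $x$. Therefore $M_k^{ij}\p_i\p_j[\beta'(v)]=0$, and
$$
\int\phi\beta''(v)\nabla v\cdot M_k\nabla w^k=-\int\beta''(v)\,\p_iv\,w^k\,\p_j(\phi M_k^{ij}).
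$$
By \eqref{exp} and \eqref{th}, $\p_j(\phi M^{ij}_k)$ differs from $\phi(\theta\,\p_j\p_k\theta)^{ij}$ by at most $CL\lambda$. Moreover $\sA_{\overline a,\overline\sigma}(\nabla v)=|\theta\nabla v|^2-L\lambda\eps^2|\nabla v|^2$. With \eqref{vw}, this gives
$$
I_1\leq\int\phi\beta''(v)\Big[-\tfrac12|\theta\nabla v|^2+C|\theta\nabla v|\big(|\nabla\theta||\nabla w|+|\nabla^2\theta||w|\big)\Big]+CL\lambda\gamma^2.
$$
Young's inequality, \eqref{vw} and \eqref{th} finish this step.

\emph{Step 3: choice of scales.} By Lemma \ref{Ker}, the numbers $e_n=\mE\int_0^TL\gamma_n(u)^2\dif t$ are summable. By \eqref{osg}, $\lambda_ne_n\to0$ along a subsequence. Along it, the negligible terms and the upper bound for $I_1$ vanish in \eqref{ito2}. In $I_2$ the mollified coefficients converge boundedly in measure, and $|I_2|\leq CL\|u\|^2$. The term with $b_1$ is handled by \eqref{DL}. In the limit,
\begin{align*}
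\mE\int\phi\beta(u_t)\leq\mE\int_0^t\!\!\int\Big[&\beta(u)\big(\Div(a\nabla\phi)-b\cdot\nabla\phi\big)+\tilde\beta(u)\big(\phi\Div b-\Div(\phi\,\sigma h)\big)\\
&+\phi\big(cu\beta'(u)+\tfrac12|h|^2u^2\beta''(u)\big)\Big].
\end{align*}
The global assumptions give $|\Div(\sigma h)|\leq C\ell$ and
$$
|\Div(a\nabla\phi)|+|b\cdot\nabla\phi|+|\sigma h\cdot\nabla\phi|\leq C\ell1_{\{|x|\geq R\}},
$$
with $C$ independent of $R$. By \eqref{beta} we arrive at \eqref{fin}, and so $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
Let $\xi$ be bounded and $\cF_0$-measurable. Let $k:[0,T]\to l^2$ be a non-random step function with finitely many non-zero components. Put
$$
Z_t=\xi\exp\Big(\int_0^tk\cdot\dif B-\frac12\int_0^t|k|^2\dif s\Big),\qquad z_t=\mE(Z_tu_t).
$$
Then $z\in L^\infty(0,T;L^2)$. Let $Y_t$ be the right side of \eqref{weak}. Both $\sup_t|Y_t|$ and $\sup_t|Z_t|$ are square integrable. It\^o's formula for $Y_tZ_t$ shows that $z$ is a generalized solution of
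$$
\p_tz=\Div\big(a\nabla z+(b+\sigma k)z\big)+\big(c+k\cdot(h-\Div\sigma)\big)z,\qquad z_0=0.
$$
This equation has no noise. It satisfies (A), with $b_2+\sigma k$ in place of $b_2$, as well as (U) and (S$_1$). By Theorem \ref{Main1}(II), $z=0$. Hence $\mE(Z_tY_t)=0$ for almost every $t$, and by continuity for every $t$. The variables $Z_t$ span a dense subspace of $L^2(\Omega,\cF_t)$. So $Y_t=0$ for every $\phi$, and $u=0$.
\end{proof}

\section{Counterexamples}

We prove Theorem \ref{Main4}, first for $d=2$. Let $\mathsf R$ be the rotation by $\pi/2$, and $\nabla^\perp=\mathsf R\nabla$.

We use the quasi-self-similar flow of \cite[Section 8]{ACM}, as stated in \cite[Theorem 4.1]{BD}. For each $n\geq1$ there are a smooth function $\varrho_n(s,x)$ and a smooth divergence-free field $V_n(s,x)$, $0\leq s\leq1$, supported in the open unit square, such that
$$
\p_s\varrho_n+V_n\cdot\nabla\varrho_n=0,\qquad\|\varrho_n(s)\|=1,\qquad\varrho_n(1)=\varrho_{n+1}(0).
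$$
On each square of the grid of mesh $(2\cdot5^n)^{-1}$, the pair $(\varrho_n,2\cdot5^nV_n)$ is a rescaled copy of one of six fixed smooth pairs. On each such square, $\varrho_n$ has mean zero and $V_n$ is tangent to the boundary.

Write $V_n=\nabla^\perp\psi_n$, with $\psi_n=0$ outside the unit square. By tangency, $\psi_n$ vanishes on the grid lines. Hence
\begin{equation}\label{acm}
|\nabla^m\varrho_n|\leq C_m5^{mn},\qquad|\nabla^m\psi_n|\leq C_m5^{(m-2)n},\qquad m\geq0.
\end{equation}
Let
$$
\Lambda_n=\min\big(5^n\omega(5^{-n}),n^2\big),\qquad t_n=\sum_{m\geq n}\Lambda_m^{-1}.
$$
The series converges, because $\sum_m5^{-m}/\omega(5^{-m})\leq\frac54\int_0^1\dif r/\omega(r)$. For $n\geq n_0$ and $t\in(t_{n+1},t_n]$, put
$$
\Theta_t=\varrho_n(\Lambda_n(t_n-t)),\qquad\Psi_t=\Lambda_n\psi_n(\Lambda_n(t_n-t)).
$$
Here $n_0$ is so large that $t_{n_0}<T$ and $|\Psi|\leq1/2$. For $t>t_{n_0}$ put $\Psi_t=0$. On $(0,t_{n_0}]$ we have
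\begin{equation}\label{tr}
\p_t\Theta=\nabla^\perp\Psi\cdot\nabla\Theta=-\Div(\Psi\nabla^\perp\Theta),\qquad\|\Theta_t\|=1.
\end{equation}
The zero means imply that $\Theta_t\to0$ weakly in $L^2$ as $t\downarrow0$. We also note that, by concavity of $\omega$,
\begin{equation}\label{mod}
|F|\leq C\Lambda_n5^{-n}\ \text{ and }\ |\nabla F|\leq C\Lambda_n\quad\Longrightarrow\quad\|F\|_\omega\leq C'.
\end{equation}

\emph{The coefficients.} For (i), take
$$
\hs_t=\Lambda_n5^{-2n}\nabla^\perp\Theta_t\quad(t_{n+1}<t\leq t_n),\qquad U_t=\Theta_t,
$$
and $\hs_t=0$ for $t>t_{n_0}$. This field is divergence free. By \eqref{acm} and \eqref{mod}, $\|\hs_t\|_\omega\leq C$, and $|\nabla a|\leq C\Lambda_n^25^{-n}\leq C$.

For (ii), let $B=(B^1,B^2)$ and take
$$
\Sigma=\sqrt{1-\Psi^2}\,I-\Psi\,\mathsf R,\qquad\sigma_t(x)=\Sigma_t(x+B_t),\qquad U_t(x)=\Theta_t(x+B_t).
$$
The matrix $\Sigma$ is a rotation, with $|\nabla\Sigma|\leq C\Lambda_n5^{-n}$ and $|\nabla^2\Sigma|\leq C\Lambda_n$. So $\|\sigma_t\|_{1,\omega}\leq C$.

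\emph{Approximate solutions.} On $[t_N,T]$ the coefficients have bounded spatial derivatives of all orders. By \cite[Theorem 2.1]{GGK}, each of the two equations has a solution $u^N$ on this interval with $u^N_{t_N}=U_{t_N}$ and $\mE\sup_t\|u_t^N\|^2_{W^{m,2}}<\infty$ for every $m$. As in \eqref{ito}, $\mE\int\vartheta(u^N_t)$ is non-increasing for convex $\vartheta$ with bounded second derivative. Choosing $\vartheta$ to vanish exactly where $|r|\leq\sup|\Theta|$ gives $|u^N|\leq\sup|\Theta|$. Choosing $\vartheta(r)=r^2$ gives $\mE\|u^N_t\|^2\leq1$, and in case (i) also
\begin{equation}\label{en}
2\int_{t_N}^T\|\hs\cdot\nabla u^N\|^2\dif t\leq1.
\end{equation}
We claim that, with $C$ independent of $N$,
\begin{equation}\label{corr}
\mE\<u^N_t,U_t\>\geq1-C\sqrt t,\qquad t_N\leq t\leq t_{n_0}.
\end{equation}

In case (i), we have $\hs\cdot\nabla\Theta=0$. Also $\p_t\Theta=-\Div(\hs F)$ by \eqref{tr}, where $F=5^{2n}\Psi/\Lambda_n$ satisfies $\|F_t\|\leq C$. Hence
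$$
\frac{\dif}{\dif t}\<u^N,\Theta\>=\<\hs\cdot\nabla u^N,F\>,
$$
and \eqref{corr} follows from \eqref{en}.

In case (ii), $\dif U=(\p_t\Theta+\frac12\Delta\Theta)(\cdot+B_t)\dif t+\nabla U\cdot\dif B_t$. The covariation of $u^N$ and $U$ contributes $\<\nabla u^N,\sigma\nabla U\>$, so
$$
\frac{\dif}{\dif t}\mE\<u^N,U\>=\mE\big\<u^N,\big(\p_t\Theta+\Delta\Theta-\Div(\Sigma\nabla\Theta)\big)(\cdot+B_t)\big\>.
$$
By \eqref{tr},
$$
\p_t\Theta+\Delta\Theta-\Div(\Sigma\nabla\Theta)=\Div\big((1-\sqrt{1-\Psi^2})\nabla\Theta\big).
$$
By \eqref{acm}, the $L^2$ norm of this function is at most $C\Lambda_n^25^{-2n}\leq C$. This proves \eqref{corr}.

\emph{The limit.} Extend $u^N$ by zero to $[0,t_N)$, and let $u$ be a weak limit point in $L^2([0,T]\times\Omega\times\mR^2)$. It is bounded and progressively measurable. For each $\phi$, $\<U_{t_N},\phi\>\to0$ almost surely and boundedly. Since $a,\Div a,\sigma,\Div\sigma$ are bounded, \eqref{weak} passes to the limit, and $u$ is a generalized solution with $u_0=0$. In case (i), \eqref{en} allows us to pass to the limit in the energy formulation too. By \eqref{corr}, $\mE\int_0^\tau\<u_t,U_t\>\dif t\geq\tau/2$ for small $\tau$. Thus $u\neq0$.

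For $d>2$, complete $\hs$ by zeros and $\Sigma$ by the identity matrix, and take $B=(B^1,\dots,B^d)$. In the definition of $U$, replace $\Theta$ by $\Theta(x_1,x_2)\varphi(x_3,\dots,x_d)$, where $\varphi\in C_0^\infty$ has unit $L^2$ norm. The computations are unchanged. This proves Theorem \ref{Main4}. \qed

\section{Appendix: Proofs of Lemmas \ref{Ker} and \ref{Com}}

\begin{proof}[Proof of Lemma \ref{Ker}]
This is the usual almost orthogonality argument, run along the scales $\eps_n$. Let $\Pi_0$ be the Fourier projection onto $|\xi|\leq1$. For $m\geq1$ let $\Pi_m$ be the projection onto $\eps_{m-1}^{-1}<|\xi|\leq\eps_m^{-1}$. Put
$$
\gamma_n(u)=\sum_m2^{-|n-m|}\|\Pi_mu\|.
$$
Young's inequality for sequences gives $\sum_n\gamma_n(u)^2\leq9\|u\|^2$.

Let $\mathcal K$ be the operator with kernel $K$. The hypotheses imply $|K|\leq\eps_n^{-d}$. For $m\leq n$, the zero integral of $K$ gives
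$$
\|\mathcal K\Pi_mu\|\leq\eps_n^{-d}\int_{|y|\leq\eps_n}\|\Pi_mu(\cdot+y)-\Pi_mu\|\dif y\leq C\frac{\eps_n}{\eps_m}\|\Pi_mu\|\leq C2^{m-n}\|\Pi_mu\|.
$$
Let $m>n$. Since $\sup_{|\xi|\geq1}|\hat\eta(\xi)|<1$, we can write $\Pi_mu=z-\eta_{m-1}*z$ with $\|z\|\leq C\|\Pi_mu\|$. The operator $z\mapsto\mathcal K(z-\eta_{m-1}*z)$ has the kernel
$$
\int\big(K(x,y)-K(x,y+y')\big)\eta_{m-1}(y')\dif y'.
$$
It is supported in $|x-y|\leq2\eps_n$ and bounded by $\eps_n^{-d}2^{n-m+1}$. So $\|\mathcal K\Pi_mu\|\leq C2^{n-m}\|\Pi_mu\|$. Summing over $m$ proves the main assertion.

For \eqref{gam}, apply it to constant multiples of $\eps_n\nabla\rho_n(x-y)$ and $2^n(F(y)-\overline F(x))\rho_n(x-y)$. These kernels have the required modulus by \eqref{conc}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Com}]
Normalize $\|X\|_*=1$. For $z\in L^2(\mR^d;l^2)$, \eqref{dist} and the evenness of $\rho_n$ give
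$$
\<\cR^X_{P_n}u,z\>=-\<\overline{uX},\nabla\overline z\>-\<\overline{u\Div X},\overline z\>-\<\nabla\overline u,\overline{Xz}\>.
$$
Since $\int\p_i(\overline X^{il}\,\overline u\,\overline z^l)=0$, this becomes
\begin{equation}\label{bil}
\<\cR^X_{P_n}u,z\>=-\<\Gamma_n(X,u),\nabla\overline z\>-\<\nabla\overline u,\Gamma_n(X,z)\>-\<\Gamma_n(\Div X,u),\overline z\>.
\end{equation}
By \eqref{gam}, the right side is bounded by $C\lambda_n\gamma_n(u)\gamma_n(z)+2\|u\|\|z\|$. Multiply by $\mu_n$, sum, and use the Cauchy--Schwarz inequality. This gives the bound for $\cR_J^X$ in (i). The operator $\cQ_J^X$ is the adjoint of $\cR_J^X$, so (i) holds for $q=2$.

With $p_n=\rho_n*\rho_n$, the kernel of $\cQ^X_{P_n}$ is
$$
K_n(x,y)=(X(y)-X(x))\cdot\nabla p_n(x-y)-\Div X(x)\,p_n(x-y).
$$
By \eqref{conc},
\begin{equation}\label{hor}
\int|K_n(x,y)-K_n(x,y')|\dif x\leq C\lambda_n2^n\omega(|y-y'|).
\end{equation}
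On the set $|x-y|\geq2|y-y'|$, the integrand vanishes unless $\eps_n>|y-y'|$, that is, unless $2^n\omega(|y-y'|)<1$. Summing a geometric series, we find for $K=\sum_n\mu_nK_n$ that
$$
\int_{|x-y|\geq2|y-y'|}|K(x,y)-K(x,y')|\dif x\leq C\kappa.
$$
By the Calder\'on--Zygmund theorem for Hilbert-valued functions \cite[Chapter I, \S5 and \S6.4]{St}, if this integral and the $L^2$ operator norm are both at most $A$, then the $L^q$ operator norm is at most $C_qA$ for $1<q\leq2$. This completes (i).

The limits in (ii) are clear when $u$ and $G$ are smooth and compactly supported, since $X$ and $\Div X$ are bounded. The general case follows by density from (i), as $\kappa(J_n)\leq1$.

The kernel of $E_m$ is supported in $\mB_{\eps_m}$. So \eqref{hor} gives $\|\cQ^X_{P_n}(1-E_m)G\|_1\leq C\lambda_n2^{n-m}\|G\|_1$. Multiplying by $\mu_n$ and summing over $n\leq N$ proves (iii).

For $z$ as in (iv), we have $\|\nabla\overline z\|\leq C\lambda_n$ and $\|\Gamma_n(X,z)\|\leq C4^{-n}$. Also $\|\Gamma_n(X,u)\|\leq C2^{-n}\|u\|$ and $\|\nabla\overline u\|\leq C2^n\lambda_n\|u\|$. So the first two terms in \eqref{bil} are $O(2^{-n}\lambda_n)$. The third tends to zero because $\Gamma_n(\Div X,u)\to0$ in $L^2$.
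\end{proof}

\end{document}
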